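\documentclass[leqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}

\title[On a coefficient theorem of Kislyakov]{On a coefficient theorem of Kislyakov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_K$ be the space of functions on $\T^d$, $d \geq 2$, whose Fourier series converge uniformly when summed over the dilates of a star body $K$. Kislyakov proved that if $K$ is a polygon, then every square summable sequence is majorised by the Fourier coefficients of a function in $U_K$. We show that this fails for every $K$ whose boundary is not contained in finitely many hyperplanes, so that in the plane it holds for polygons only. For spherical sums we find the exact substitute. Namely, given a non-decreasing weight $w>0$, every sequence satisfying
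$$ \sum_{n \in \Z^d} a_n^2 \, w(|n|) < \infty $$
has such a majorant if, and only if, $\liminf_{N \to \infty} w(N)/\log N > 0$. Sharp estimates for finitely supported sequences and variants for other bodies are also given.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Given $d \geq 2$, let $p : \R^d \to [0,\infty)$ be continuous, positively homogeneous of degree one and positive away from the origin. We call $K := \{ p \leq 1 \}$ a \emph{star body} and write $\Sigma := \{ p = 1 \}$ for its boundary. For $f \in L^1(\T^d)$, set
$$ S_{RK} (f)(x) := \sum_{p(n) \leq R} \widehat{f}(n) e^{i n \cdot x}, \qquad \| f \|_{U_K} := \sup_{R \geq 0} \| S_{RK}(f) \|_{L^\infty(\T^d)} . $$
The functions $f$ for which $S_{RK}(f) \to f$ uniformly as $R \to \infty$ form a Banach space $U_K$ under this norm. We say that $f$ \emph{majorises} a non-negative sequence $a = (a_n)_{n \in \Z^d}$ if $|\widehat{f}(n)| \geq a_n$ for all $n$. The coefficient problem for $U_K$ asks whether every non-negative $a \in \ell^2(\Z^d)$ is majorised by some $f \in U_K$.

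In 1977, in \cite{dLKK}, de Leeuw, Kahane and Katznelson showed that every square summable sequence is majorised by a continuous function. In 1981, in \cite{K81}, Kislyakov proved that on the circle one may also require uniform convergence of the Fourier series. This rests on work of Vinogradov \cite{V} and, through it, on Carleson's theorem. In 1989, in \cite{K89}, Kislyakov solved the problem positively in the case where $d=2$ and $K$ is a starlike polygon.

These results do not cover spherical sums, or any body with a curved boundary. For such bodies, the best positive result known to us is the one given by random signs, which goes back to Paley and Zygmund and to Salem and Zygmund; see \cite{SZ} and \cite{Kahane}. It produces a majorant whenever $\sum_n a_n^2 \log^{1+\varepsilon}(e+|n|) < \infty$ for some $\varepsilon>0$.

The aim of this paper is to settle the coefficient problem for all star bodies that are not polyhedral. Here, $K$ is called \emph{polyhedral} if $\Sigma$ is contained in a finite union of hyperplanes. The answer is negative in the strongest sense, and neither convexity nor smoothness is needed.

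\begin{theo}\label{main}
Let $K \subseteq \R^d$ be a star body that is not polyhedral. Then for all $m, N_0 \in \N$ there is a set $E \subseteq \{ n \in \Z^d : |n| > N_0 \}$ with $\# (E) = m$ such that
\begin{equation}\label{sidon}
\sum_{n \in E} |\widehat{f}(n)| \leq 4 \| f \|_{U_K} \quad (f \in L^1(\T^d)).
\end{equation}
Consequently, if $b_j \geq 0$ and $\sum_j b_j = \infty$, then there are distinct $n_1, n_2, \ldots \in \Z^d$ such that no $f$ with $\| f \|_{U_K} < \infty$ satisfies $|\widehat{f}(n_j)| \geq b_j$ for all $j$.
\end{theo}

Thus, among the conditions that depend only on the decreasing rearrangement of $a$, none weaker than $a \in \ell^1$ guarantees a majorant. A simple closed curve contained in finitely many lines is a polygon. Hence Theorem \ref{main} and the theorem of \cite{K89} give a complete answer in the plane.

\begin{cor}\label{plane}
Let $K \subseteq \R^2$ be a star body. Every non-negative $a \in \ell^2(\Z^2)$ is majorised by a function in $U_K$ if, and only if, $K$ is a polygon.
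\end{cor}

To measure the failure, we use the following conditions on $K$, all of which hold for the Euclidean ball.
\begin{itemize}
\item[(L)] The function $p$ is Lipschitz. This is automatic if $K$ is convex.
\item[(C)] For some two-dimensional subspace $\Pi$, the curve $\Sigma \cap \Pi$ contains a $C^2$ arc with non-vanishing curvature.
\item[(V)] There is a $V>0$ such that, for every finite set $F \subseteq \R^d$, there are at most $(\#(F)+1)^V$ sets of the form $F \cap (x + RK)$, where $x \in \R^d$ and $R \geq 0$.
\end{itemize}
For $1 \leq q \leq 2$, let $\kappa_{K,q}(N)$ be the infimum of all $\kappa$ such that every non-negative $a$ supported in $\{ |n| \leq N \}$ is majorised by some $f \in U_K$ with $\| f \|_{U_K} \leq \kappa \| a \|_{\ell^q}$.

\begin{theo}\label{finite}
If $K$ satisfies {\rm (L)} and {\rm (C)}, then for all large $N$ there is a set $E \subseteq \{ n \in \Z^d : |n| \leq N \}$ with $\#(E) \gtrsim_K \log N$ for which \eqref{sidon} holds. Moreover,
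\begin{equation}\label{kappa}
\kappa_{K,q}(N) \sim_K (\log N)^{1-1/q} \quad (1 \leq q \leq 2).
\end{equation}
\end{theo}

For infinite sequences, we remove the $\varepsilon$ from the classical condition and show that the resulting weight is optimal. Write
$$ \| a \|_* := \Big( \sum_{n \in \Z^d} |a_n|^2 \log (e + |n|) \Big)^{1/2} . $$

\begin{theo}\label{weight}
Suppose that $K$ satisfies {\rm (L)} and {\rm (V)}. Then every non-negative $a$ with $\| a \|_* < \infty$ is majorised by some $f \in U_K$ with $\| f \|_{U_K} \lesssim_K \| a \|_*$.

Suppose that $K$ also satisfies {\rm (C)}, and let $w : [0,\infty) \to (0,\infty)$ be non-decreasing. Then every non-negative $a$ with $\sum_n a_n^2 w(|n|) < \infty$ is majorised by a function in $U_K$ if, and only if, $\liminf_{N \to \infty} w(N)/\log N > 0$.
\end{theo}

The first part of Theorem \ref{weight} cannot be obtained by a choice of signs; see Remark \ref{signs}.

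The proofs of Theorems \ref{main} and \ref{finite} start from the fact that the projection onto an arbitrarily thin shell $\{ R' < p \leq R \}$ maps $U_K$ into $L^\infty$ with norm at most $2$. We find points of $\Sigma$ whose non-trivial affine combinations with coefficients $0, \pm 1$ all miss $\Sigma$. A thin shell then isolates the linear part of a suitable Riesz product. For Theorem \ref{weight}, we insert random blocks into the Rudin--Shapiro recursion, in the form used by Fournier \cite{Fournier} for lacunary coefficients, and we finish with the iteration of \cite{dLKK}. The new point there is that, inside a narrow cone, each of the cuts that arise splits at most one block.

We do not decide the coefficient problem for polyhedral bodies in dimension $d \geq 3$, or for unrestricted rectangular sums.

Section \ref{background} contains notation and standard facts. Theorems \ref{main}, \ref{finite} and \ref{weight} are proved in Sections \ref{proof1}, \ref{proof2} and \ref{proof3}, respectively. Section \ref{remarks} contains some remarks on the polyhedral case.

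\section{Notation and Background}\label{background}

\subsection{Notation}
The torus $\T^d = \R^d/(2\pi\Z)^d$ carries the normalised Haar measure. The Euclidean norm is denoted by $|\cdot|$, and $B(x,r)$ is the open Euclidean ball. We write $A \lesssim_K B$ if $A \leq CB$ with $C$ depending only on $K$, and $A \sim_K B$ if the reverse estimate also holds. For a bounded set $B \subseteq \R^d$, we put
$$ S_B (f)(x) := \sum_{n \in B \cap \Z^d} \widehat{f}(n) e^{i n \cdot x} . $$

For $m \geq 3$, let $\mathcal{A}_m$ be the set of all $\alpha \in \{ -1,0,1 \}^m$ that have at least two non-zero entries and satisfy $\sum_j \alpha_j = 1$. If $y = (y_1, \ldots, y_m) \in (\R^d)^m$, we write $\langle \alpha, y \rangle := \sum_j \alpha_j y_j$. The standard basis of $\Z^m$ is $e_1, \ldots, e_m$.

\subsection{Random trigonometric polynomials}
We use the Salem--Zygmund estimate in the following form; see \cite{SZ} and \cite[Chapter 6]{Kahane}.

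\begin{lemma}\label{SZ}
Let $M \geq 2$ and $A \geq 1$, and let $F, J$ be finite sets with $\#(J) \leq M^A$. For $\iota \in J$ and $n \in F$, let $\phi_{\iota,n}$ be a trigonometric polynomial on $\T^d$ with spectrum in $\{ |\xi| \leq M^A \}$ and $\| \phi_{\iota,n} \|_{L^\infty} \leq 1$. If $(\epsilon_n)_{n \in F}$ are independent random signs, then with probability at least $3/4$ one has
$$ \max_{\iota \in J} \Big\| \sum_{n \in F} \epsilon_n a_n \phi_{\iota,n} \Big\|_{L^\infty} \leq C_{d,A} (\log M)^{1/2} \| a \|_{\ell^2} . $$
\end{lemma}

\begin{proof}
By Bernstein's inequality, there is a set of at most $(C_d M^A)^d$ points on which every polynomial with such a spectrum attains at least half of its supremum norm. For fixed $\iota$ and a fixed point, the sum exceeds $t \| a \|_{\ell^2}$ in modulus with probability at most $4e^{-t^2/4}$, by Hoeffding's inequality. A union bound completes the proof.
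\end{proof}

\subsection{Condition (V)}
By the Sauer--Shelah lemma \cite{Sauer}, condition (V) holds whenever the sets $x + RK$ form a class of finite Vapnik--Chervonenkis dimension. For the Euclidean ball this dimension is $d+1$; see \cite{Dudley}. If $K$ is a convex polytope with $r$ facets, then $x+RK$ is an intersection of $r$ half-spaces with fixed normals, so (V) holds with $V = r$.

\section{Proof of Theorem \ref{main}}\label{proof1}

\subsection{Riesz products and thin shells}
The first lemma is a variant of the classical proof of Sidon's theorem; see \cite[Chapter VI]{Zygmund}.

\begin{lemma}\label{riesz}
Let $m \geq 3$, let $0 \leq R' < R$ and put $Z := \{ R' < p \leq R \}$. Suppose that $\mathbf{n} = (n_1, \ldots, n_m)$ has all its entries in $Z \cap \Z^d$ and that $\langle \alpha, \mathbf{n} \rangle \notin Z$ for every $\alpha \in \mathcal{A}_m$. Then the $n_j$ are distinct and \eqref{sidon} holds for $E = \{ n_1, \ldots, n_m \}$.
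\end{lemma}

\begin{proof}
If $n_i = n_j$ with $i \neq j$ and $k$ is a third index, then $n_i - n_j + n_k \in Z$, contrary to the hypothesis. So the $n_j$ are distinct.

Next, no non-zero $\alpha \in \{-1,0,1\}^m$ satisfies both $\sum_j \alpha_j = 0$ and $\langle \alpha, \mathbf{n} \rangle = 0$. Indeed, given such an $\alpha$, choose $j$ with $\alpha_j = -1$. Then $\langle \alpha + e_j, \mathbf{n} \rangle = n_j \in Z$, so $\alpha + e_j \notin \mathcal{A}_m$. It follows that $\alpha + e_j = e_i$ for some $i \neq j$, and hence $n_i = n_j$, which is impossible.

Given $f$, choose real numbers $\varphi_j$ with $e^{-i\varphi_j} \widehat{f}(n_j) = |\widehat{f}(n_j)|$ and define
$$ \mathcal{R}(x,\theta) := \prod_{j=1}^m \big( 1 + \cos (n_j \cdot x + \theta + \varphi_j) \big) \geq 0 \quad (x \in \T^d,\ \theta \in \T). $$
By the previous paragraph, $\mathcal{R}$ has integral $1$ over $\T^d \times \T$. The function $g := S_{RK}(f) - S_{R'K}(f)$ has spectrum in $Z$, and $\| g \|_{L^\infty} \leq 2 \| f \|_{U_K}$. Expanding the product gives
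$$ \int_{\T^d \times \T} g(x) e^{i\theta} \mathcal{R}(x,\theta) = \sum_{\substack{\alpha \in \{-1,0,1\}^m \\ \sum_j \alpha_j = 1}} 2^{-\sum_j |\alpha_j|} e^{-i \sum_j \alpha_j \varphi_j} \, \widehat{g}(\langle \alpha, \mathbf{n} \rangle) . $$
The terms with $\alpha \in \mathcal{A}_m$ vanish, so the right-hand side equals $\frac12 \sum_j |\widehat{f}(n_j)|$. The left-hand side is at most $2 \| f \|_{U_K}$ in modulus.
\end{proof}

Call $y \in \Sigma^m$ \emph{free} if $\langle \alpha, y \rangle \notin \Sigma$ for every $\alpha \in \mathcal{A}_m$. For a free $y$, choose $\eta \in (0,1]$ such that
\begin{equation}\label{gap}
| p(\langle \alpha, y \rangle) - 1 | \geq \eta \quad (\alpha \in \mathcal{A}_m).
\end{equation}
For $T>0$, let $n_j$ be a lattice point nearest to $T y_j$. Then
$$ |T^{-1} \langle \alpha, \mathbf{n} \rangle - \langle \alpha, y \rangle| \leq m \sqrt{d}/T \quad (\alpha \in \{-1,0,1\}^m). $$
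Since $p$ is continuous, for all large $T$ one has
\begin{equation}\label{approx}
| T^{-1} p(\langle \alpha, \mathbf{n} \rangle) - p(\langle \alpha, y \rangle) | < \eta/2 \quad (\alpha \in \{-1,0,1\}^m).
\end{equation}
By \eqref{gap} and \eqref{approx}, Lemma \ref{riesz} applies with $R' = T(1-\eta/2)$ and $R = T(1+\eta/2)$. Also, $|n_j| \to \infty$ as $T \to \infty$. Subsets of $E$ inherit \eqref{sidon}, so the first assertion of Theorem \ref{main} reduces to the following statement.

\begin{prop}\label{free}
If $K$ is not polyhedral, then $\Sigma^m$ contains a free element for every $m \geq 3$.
\end{prop}

\subsection{Sums of pieces of the boundary}
Note that $\Sigma$ is compact, has empty interior and meets each ray from the origin exactly once. Call $y \in \Sigma$ \emph{flat} if $\Sigma$ coincides with a hyperplane in a neighbourhood of $y$. We refer to that hyperplane as the hyperplane of $y$.

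\begin{lemma}\label{disc}
If a relatively open subset $D$ of a hyperplane $H$ is contained in $\Sigma$, then every point of $D$ is flat, with hyperplane $H$.
\end{lemma}

\begin{proof}
We may assume that $D \neq \emptyset$. If $0 \in H$, then $D$ contains two points of one ray, which is impossible. Hence $H = \{ u \cdot x = 1 \}$ for some $u$. The cone $\{ ty : t>0,\ y \in D \}$ is open, and $p(x) = u \cdot x$ on it.
\end{proof}

\begin{lemma}\label{sum}
Let $W, W'$ be non-empty relatively open subsets of $\Sigma$ and let $\sigma = \pm 1$. If $W + \sigma W'$ has empty interior in $\R^d$, then $W$ contains a flat point.
\end{lemma}

\begin{proof}
Fix $y_0 \in W$ and $\delta>0$ with $\Sigma \cap B(y_0, 2\delta) \subseteq W$. After shrinking $W'$, we may assume that it has diameter less than $\delta$ and that it is the intersection of $\Sigma$ with an open convex cone lying in an open half-space through the origin. Any two distinct points $y', y'' \in W'$ are then joined in $W'$ by the simple planar arc
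$$ \gamma(s) := \frac{(1-s)y' + s y''}{p((1-s)y' + s y'')} \quad (0 \leq s \leq 1). $$
In particular, $W'$ is connected. Put $D := W' - W'$, so that $D = -D$.

\textbf{Step 1.} \emph{If $y \in \Sigma \cap B(y_0,\delta)$ and $v \in D$, then $y + v \in \Sigma$.}

Suppose that $p(y+v) \neq 1$, and write $v = \sigma(y' - y'')$ with $y', y'' \in W'$. For a suitable $t$ close to $1$, the point $x = ty$ lies in $B(y_0,\delta)$ and satisfies
$$ (p(x) - 1)(p(x+v) - 1) < 0 . $$
Both conditions therefore hold on a non-empty open set $X$. For $x \in X$, the connected set $x + \sigma y' - \sigma W'$ contains $x$ and $x+v$, so it meets $\Sigma$. It is contained in $B(y_0, 2\delta)$, so it meets $W$. Thus $X + \sigma y' \subseteq W + \sigma W'$, a contradiction.

\textbf{Step 2.} \emph{If $v \in D \setminus \{0\}$, then $D$ contains arbitrarily short non-zero multiples of $v$.}

This is a weak form of the universal chord theorem. Write $v = y' - y''$ and let $\gamma$ be the arc above. Let $\ell$ be a non-zero linear functional on the plane spanned by $y'$ and $y''$ such that $\ell(v) = 0$. The function $\ell \circ \gamma$ takes the same value at $0$ and at $1$, so it has an extremum at some $s_0 \in (0,1)$. It is therefore not injective on any interval about $s_0$. If $s \neq s'$ and $\ell(\gamma(s)) = \ell(\gamma(s'))$, then $\gamma(s) - \gamma(s') \in D$ is a non-zero multiple of $v$.

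\textbf{Step 3.} Suppose that $y \in \Sigma$, $v \in D$, $t \in \R$ and that the segment $[y, y+tv]$ lies in $B(y_0,\delta)$. Apply Step 1 repeatedly with the short vectors of Step 2. Since $\Sigma$ is closed, we obtain $y + tv \in \Sigma$.

The set $W'$ spans $\R^d$, so $D$ contains linearly independent vectors $v_1, \ldots, v_{d-1}$. It follows that $y_0 + \sum_i t_i v_i \in \Sigma$ for all sufficiently small $t_1, \ldots, t_{d-1}$. By Lemma \ref{disc}, the point $y_0$ is flat.
\end{proof}

\subsection{Proof of Proposition \ref{free}}
We distinguish three cases.

\textbf{Case 1.} \emph{The flat points are not dense in $\Sigma$.} Let $W_1 = \cdots = W_m$ be a non-empty relatively open subset of $\Sigma$ without flat points.

\textbf{Case 2.} \emph{There are $m$ flat points with pairwise non-parallel hyperplanes.} Let $W_1, \ldots, W_m$ be relatively open neighbourhoods of these points in $\Sigma$, each contained in the corresponding hyperplane.

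In both cases, if $W_j' \subseteq W_j$ are non-empty and relatively open and $i \neq j$, then $W_i' \pm W_j'$ has non-empty interior. In Case 1 this follows from Lemma \ref{sum}, and in Case 2 from linear algebra. Hence, for $\alpha \in \mathcal{A}_m$, the set $\sum_j \alpha_j W_j'$ has non-empty interior and is not contained in $\Sigma$. The relatively closed set
$$ \{ y \in W_1 \times \cdots \times W_m : \langle \alpha, y \rangle \in \Sigma \} $$
is therefore nowhere dense in $W_1 \times \cdots \times W_m$. As $\mathcal{A}_m$ is finite, a free element exists.

\textbf{Case 3.} \emph{The flat points are dense and their hyperplanes have fewer than $m$ directions.} Since $K$ is not polyhedral, there are infinitely many such hyperplanes, and hence infinitely many parallel ones. By compactness, we obtain a unit vector $u$ and flat points $z_k \to z$ with hyperplanes $\{ u \cdot x = h_k \}$, where $h_k \neq u \cdot z$ for all $k$.

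We shall choose points $y_j = z + v_j \in \Sigma$ and radii $r_1 \geq \cdots \geq r_m > 0$ such that $u \cdot v_j \neq 0$,
\begin{equation}\label{decay}
|v_{j}| < \min \{ r_{j-1}/m,\ |u \cdot v_{j-1}|/3 \} \quad (2 \leq j \leq m),
\end{equation}
and
\begin{equation}\label{miss}
z \pm v_j + v \notin \Sigma \quad \text{whenever } |v| < r_j \text{ and } u \cdot v \neq 0 .
\end{equation}
At the $j$-th step, take $k$ large and let $W \subseteq \Sigma$ be a small disc about $z_k$ in its hyperplane. Every choice of $y_j \in W$ then gives $u \cdot v_j \neq 0$ and, if $j \geq 2$, \eqref{decay}. If $2z - W \subseteq \Sigma$, take any $y_j \in W$. Otherwise, take $y_j \in W$ with $2z - y_j \notin \Sigma$. By Lemma \ref{disc}, each of the points $z \pm v_j$ either lies off $\Sigma$ or is flat with hyperplane orthogonal to $u$. So \eqref{miss} holds for a sufficiently small $r_j$.

Now let $\alpha \in \mathcal{A}_m$ and let $j$ be the first index with $\alpha_j \neq 0$. Since $\sum_i \alpha_i = 1$, we have
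$$ \langle \alpha, y \rangle = z + \alpha_j v_j + v, \qquad v := \sum_{i>j} \alpha_i v_i . $$
By \eqref{decay}, $|v| < r_j$. The sum defining $u \cdot v$ has a non-zero term, and by \eqref{decay} its first non-zero term dominates the others. Thus $u \cdot v \neq 0$, and \eqref{miss} shows that $y$ is free. This proves Proposition \ref{free}.

To obtain the second assertion of Theorem \ref{main}, split $\N$ into consecutive finite intervals $J_k$ with $\sum_{j \in J_k} b_j \geq k$. Choose disjoint sets $E_k$ satisfying \eqref{sidon} with $\#(E_k) = \#(J_k)$, and enumerate $E_k$ as $(n_j)_{j \in J_k}$. If $|\widehat{f}(n_j)| \geq b_j$ for all $j$, then $k \leq 4 \| f \|_{U_K}$ for every $k$. The proof of Theorem \ref{main} is complete.

\section{Proof of Theorem \ref{finite}}\label{proof2}

In suitable orthonormal coordinates on $\Pi$, a part of the arc in (C) is the graph $\gamma(t) = (t, \phi(t))$ over a compact interval $I$, where $|\phi''| \geq c > 0$. Let $t_1, \ldots, t_m$ be independent and uniformly distributed in $I$, and put $y_j := \gamma(t_j)$. We claim that
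\begin{equation}\label{prob}
\mathbb{P} \big( | p(\langle \alpha, y \rangle) - 1 | \leq \eta \big) \leq C_0 \eta^{1/2} \quad (\alpha \in \mathcal{A}_m,\ 0 < \eta \leq 1),
\end{equation}
where $C_0 \geq 1$ depends only on $K$.

Choose $i \neq j$ with $\alpha_i \alpha_j \neq 0$ and condition on the other variables. Put $\Phi(s,t) := \gamma(s) + \alpha_i \alpha_j \gamma(t)$. The event in \eqref{prob} takes the form $\Phi(t_i,t_j) \in Y$, where $Y$ is congruent to $\{ x \in \Pi : |p(x) - 1| \leq \eta \}$. By homogeneity, the area of $Y$ is $4\eta$ times the area of $K \cap \Pi$.

The Jacobian of $\Phi$ has modulus $|\phi'(s) - \phi'(t)| \geq c|s-t|$. Moreover, $\Phi$ is injective on each of the sets $\{ s>t \}$ and $\{ s<t \}$. Indeed, on either set, along a line on which the first coordinate of $\Phi$ is constant, the second has derivative $\phi'(s) - \phi'(t)$ in $s$, which has a fixed sign. Hence the part of $\Phi^{-1}(Y)$ where $|s-t| > \eta^{1/2}$ has area $\lesssim_K \eta^{1/2}$. The remaining part has area at most $2|I| \eta^{1/2}$. This proves \eqref{prob}.

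Take $\eta := (2 C_0 3^m)^{-2}$. Since $\#(\mathcal{A}_m) \leq 3^m$, some $y \in \Sigma^m$ satisfies \eqref{gap}. If $L$ is the Lipschitz constant of $p$, then \eqref{approx} holds for $T = 4Lm\sqrt{d}/\eta$. Lemma \ref{riesz} now gives a set of $m$ lattice points that satisfies \eqref{sidon}, and all of them have norm $\lesssim_K m 9^m \lesssim 10^m$. Choosing $m \sim_K \log N$ proves the first assertion of the theorem.

Applying \eqref{sidon} to a majorant of the indicator function of $E$, we get $m \leq 4 \kappa_{K,q}(N) m^{1/q}$. This is the lower bound in \eqref{kappa}.

For the upper bound, let $a \geq 0$ be supported in $\{ |n| \leq N \}$ and put $k := \lceil \log N \rceil$. Write $a = a' + a''$, where $a'$ retains the $k$ largest entries of $a$. Then
$$ \| a' \|_{\ell^1} \leq k^{1-1/q} \| a \|_{\ell^q}, \qquad \| a'' \|_{\ell^2} \leq k^{1/2-1/q} \| a \|_{\ell^q} . $$
The sets $RK$ cut out at most $(2N+1)^d$ subsets of $\{ n \in \Z^d : |n| \leq N \}$. By Lemma \ref{SZ}, there are signs $\epsilon_n$ such that $f(x) := \sum_n \epsilon_n a_n e^{i n \cdot x}$ satisfies
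$$ \| f \|_{U_K} \leq \| a' \|_{\ell^1} + C_d k^{1/2} \| a'' \|_{\ell^2} \lesssim_K k^{1-1/q} \| a \|_{\ell^q} . $$
This completes the proof of Theorem \ref{finite}.

\section{Proof of Theorem \ref{weight}}\label{proof3}

In this section, $K$ satisfies (L) and (V). We first construct approximate majorants.

\begin{prop}\label{approxmaj}
Let $0 < \delta \leq 1$ and let $a \geq 0$ satisfy $\| a \|_* < \infty$. Then there are $g \in U_K$ and signs $\epsilon = (\epsilon_n)_{n \in \Z^d}$ such that
\begin{equation}\label{approxmaj_est}
\| g \|_{U_K} \lesssim_K \delta^{-1} \| a \|_* \quad \text{and} \quad \| \widehat{g} - \epsilon a \|_* \leq \delta \| a \|_* .
\end{equation}
\end{prop}

\subsection{Reduction to separated blocks in a cone}
Let $L$ be the Lipschitz constant of $p$, let $\mu := \min_{|x|=1} p(x)$ and put $\theta := \mu/(2L) \leq 1/2$. For non-zero $x,h \in \R^d$ we have
$$ x + h = \Big( 1 + \frac{|h|}{|x|} \Big) x + |h| \Big( \frac{h}{|h|} - \frac{x}{|x|} \Big), $$
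and therefore
\begin{equation}\label{mono}
p(x+h) \geq p(x) + \frac{\mu |h|}{2} \quad \text{if} \quad \Big| \frac{h}{|h|} - \frac{x}{|x|} \Big| \leq \theta .
\end{equation}

Put $M := \lceil (32/\theta)^2 \rceil$. Fix a unit vector $e$ and $M_1 \in \{ M, M^2 \}$, and define $M_{k+1} := M_k^4$ and
$$ A_k := \Big\{ x \in \R^d : M_k \leq |x| < M_k^2, \ \Big| \frac{x}{|x|} - e \Big| \leq \frac{\theta}{4} \Big\} \quad (k \geq 1). $$
The set $\{ |x| \geq M \}$ is covered by finitely many unions of the form $\bigcup_k A_k$, and their number depends only on $K$. Also, any $a$ with $\| a \|_* < \infty$ is a sum of finitely supported sequences with disjoint supports whose $\| \cdot \|_*$-norms add up to at most $2 \| a \|_*$. If $a$ is supported in $\{ |n| < M \}$, then $g(x) = \sum_n a_n e^{i n \cdot x}$ satisfies \eqref{approxmaj_est}.

Since $U_K$ is complete and $\delta$ may be divided by a constant, it thus suffices to prove Proposition \ref{approxmaj} for a finitely supported, non-zero $a$ with support in one union $\bigcup_k A_k$.

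Set $D_0 := 0$ and $D_k := \sum_{l \leq k} M_l^2$, so that $D_k \leq 2 M_k^2$ and $2D_{k-1} \leq \theta M_k/8$. If $x$ is within distance $2D_{k-1}$ of $A_k$, then $x \neq 0$ and $|x/|x| - e| \leq \theta/2$. Hence, by \eqref{mono}, for all $k,l \geq 1$,
\begin{equation}\label{mono2}
\mathrm{dist}(x,A_k) \leq 2D_{k-1}, \ \ \mathrm{dist}(h,A_l) \leq 2D_{l-1} \quad \Longrightarrow \quad p(x+h) > p(x).
\end{equation}
Define
$$ \Lambda_0 := \{ 0 \}, \qquad \Lambda_k := \{ \xi \in \Z^d : \mathrm{dist}(\xi, A_k) \leq D_{k-1} \} \quad (k \geq 1). $$
For $k \geq 1$ we have $\Lambda_k \subseteq \{ D_{k-1} < |\xi| \leq D_k \}$, so these sets are pairwise disjoint.

\subsection{The family of cuts}
For $k \geq 0$, let $Z_k$ be the set of all $x + v$ with $x \in A_{k'}$ and $|v| \leq D_{k'-1} - D_k$ for some $k' > k$. Let $\mathcal{B}_k$ consist of all sets
\begin{equation}\label{cuts}
B = \{ \xi \in \R^d : p(c + \sigma \xi) \leq R \}, \quad R \geq 0,
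\end{equation}
where either $c \in Z_k$ and $\sigma = \pm 1$, or $c = 0$ and $\sigma = 1$. In particular, $\mathcal{B}_k$ contains every dilate $RK$, and $\mathcal{B}_k \subseteq \mathcal{B}_l$ for $l \leq k$.

\begin{lemma}\label{family}
Let $k \geq 1$ and $B \in \mathcal{B}_k$.
\begin{enumerate}
\item If $n \in A_k$, then $n - B \in \mathcal{B}_{k-1}$.
\item There is a possibly empty interval $J \subseteq \{0, \ldots, k\}$ such that $B$ contains $\Lambda_l$ for all $l \in J$ and meets at most one of the remaining sets $\Lambda_l$ with $l \leq k$. That set is not $\Lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be as in \eqref{cuts}. Then $n - B = \{ \xi : p(c + \sigma n - \sigma \xi) \leq R \}$. If $c \in Z_k$, then $c + \sigma n \in Z_{k-1}$, because $|n| < M_k^2 = D_k - D_{k-1}$. If $c=0$ and $\sigma = 1$, then $c + \sigma n = n \in Z_{k-1}$. This proves (1).

To prove (2), let $\xi \in \Lambda_l$ and $\xi' \in \Lambda_{l'}$, where $0 \leq l' < l \leq k$. Then $h := \xi - \xi'$ is within distance $2D_{l-1}$ of $A_l$. If $c \in Z_k$, with corresponding index $k' > k$, then $c + \xi'$ and $c - \xi$ are within distance $D_{k'-1}$ of $A_{k'}$. So \eqref{mono2} gives
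$$ p(c + \xi) > p(c + \xi') \quad \text{and} \quad p(c - \xi) < p(c - \xi'). $$
If $c=0$, then $p(\xi) > p(\xi')$. This follows from \eqref{mono2} when $l' \geq 1$ and is trivial when $l'=0$.

Thus the values of $\xi \mapsto p(c + \sigma \xi)$ on $\Lambda_0, \ldots, \Lambda_k$ are ordered increasingly if $\sigma = 1$ and decreasingly if $\sigma = -1$. In the first case, $B$ contains all the sets that precede the last one it meets. In the second case, it contains all those that follow the first one it meets. Finally, $\Lambda_0$ is a single point, so $B$ either contains it or misses it.
\end{proof}

\subsection{Proof of Proposition \ref{approxmaj}}
Put
$$ s_k := \Big( \sum_{n \in A_k \cap \Z^d} a_n^2 \Big)^{1/2}, \qquad \beta_k := C_1 s_k (\log M_k)^{1/2}, $$
where $C_1$ depends only on $K$ and will be fixed below. By homogeneity, we may assume that $C_1 \| a \|_* = \tau := \delta/5$. Then $\sum_k \beta_k^2 \leq \tau^2 \leq 1/4$.

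For signs $\epsilon_n$ to be chosen, let $f_k(x) := \sum_{n \in A_k \cap \Z^d} \epsilon_n a_n e^{i n \cdot x}$. Starting from $P_0 := 0$ and $Q_0 := 1$, define
$$ u_k := f_k \overline{Q_{k-1}}, \quad v_k := - f_k \overline{P_{k-1}}, \quad P_k := P_{k-1} + u_k, \quad Q_k := Q_{k-1} + v_k . $$
By induction, $u_k$ and $v_k$ have spectrum in $\Lambda_k$, and $\widehat{Q_k}(0) = 1$. Moreover, one has the Rudin--Shapiro identity
\begin{equation}\label{RS}
|P_k|^2 + |Q_k|^2 = \prod_{l=1}^k (1 + |f_l|^2).
\end{equation}
We choose the signs block by block so that, for every $k \geq 1$,
\begin{align}
\| f_k \|_{L^\infty} &\leq \beta_k, \label{i} \\
\| S_B(u_k) \|_{L^\infty},\ \| S_B(v_k) \|_{L^\infty} &\leq 8 \beta_k \quad (B \in \mathcal{B}_k), \label{ii} \\
\| u_k - f_k \|_{L^2} &\leq 2 s_k \| Q_{k-1} - 1 \|_{L^2}, \label{iii} \\
\| S_B(P_k) \|_{L^\infty},\ \| S_B(Q_k) \|_{L^\infty} &\leq 8 \quad (B \in \mathcal{B}_k). \label{iv}
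\end{align}
Note that \eqref{iv} is trivial for $k=0$.

Suppose that the signs in the earlier blocks have been chosen, and take independent random signs in $A_k$. For $B \in \mathcal{B}_k$, we have
$$ S_B(u_k)(x) = \sum_{n \in A_k \cap \Z^d} \epsilon_n a_n e^{i n \cdot x} \, \overline{S_{n-B}(Q_{k-1})(x)} , $$
and there is a similar formula for $S_B(v_k)$. By Lemma \ref{family}(1) and \eqref{iv} for $k-1$, the polynomials multiplying $\epsilon_n a_n$ in these formulae are bounded by $8$. Their spectra lie in $\{ |\xi| \leq 2M_k^2 \}$.

The functions $S_B(u_k)$ and $S_B(v_k)$ depend on $B$ only through $B \cap \Lambda_k$. By (V), applied to $\Lambda_k$ and to $-\Lambda_k$, there are at most $2(\#(\Lambda_k) + 1)^V$ such intersections, and we select one $B \in \mathcal{B}_k$ for each. Lemma \ref{SZ} now shows that \eqref{i} and \eqref{ii} hold together with probability at least $3/4$, for a suitable $C_1$ depending only on $K$. Furthermore,
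$$ \mathbb{E} \| u_k - f_k \|_{L^2}^2 = s_k^2 \| Q_{k-1} - 1 \|_{L^2}^2 , $$
so \eqref{iii} holds with probability at least $3/4$. We fix signs for which \eqref{i}, \eqref{ii} and \eqref{iii} all hold.

It remains to deduce \eqref{iv}. By \eqref{RS} and \eqref{i}, we have $|P_l|, |Q_l| \leq 2$ for all $l \leq k$. Let $B \in \mathcal{B}_k$. By Lemma \ref{family}(2), $S_B(Q_k)$ is the sum of at most two terms. The first has the form $Q_j - Q_{j'}$, where $Q_{-1} := 0$, and is bounded by $4$. The second has the form $S_B(v_l)$ with $1 \leq l \leq k$. Since $B \in \mathcal{B}_l$, it is bounded by $8\beta_l \leq 4$. The same argument applies to $P_k$, and the induction is complete.

Since $a$ is finitely supported, $P_k$ is eventually equal to a fixed polynomial $g$. By \eqref{iv},
$$ \| g \|_{U_K} \leq 8 = 40 C_1 \delta^{-1} \| a \|_* . $$
By \eqref{RS} and \eqref{i},
$$ \| Q_{k-1} - 1 \|_{L^2}^2 = \| Q_{k-1} \|_{L^2}^2 - 1 \leq e^{\tau^2} - 1 \leq 2\tau^2 . $$
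The polynomials $u_k - f_k$ have spectra in the disjoint sets $\Lambda_k$, on which $\log(e + |\xi|) \leq 3 \log M_k$. Hence \eqref{iii} gives
$$ \| \widehat{g} - \epsilon a \|_*^2 \leq 24 \tau^2 \sum_k s_k^2 \log M_k \leq \delta^2 \| a \|_*^2 . $$
This proves Proposition \ref{approxmaj}.

\subsection{From approximate majorants to majorants}
We follow the iteration of \cite{dLKK}. Let $a \geq 0$ with $\| a \|_* < \infty$, and put $t_i := 1 + 2^{-i}$ and $F_0 := 0$. Given $F_i \in U_K$, define
$$ E_i := \{ n \in \Z^d : |\widehat{F_i}(n)| < t_i a_n \}, \qquad b^{(i)} := 4 a \chi_{E_i} . $$
Let $g_i$ be the function obtained by applying Proposition \ref{approxmaj} to $b^{(i)}$ with $\delta = 2^{-i-5}$, and put $F_{i+1} := F_i + g_i$. The sequence $r^{(i)} := \big| |\widehat{g_i}| - b^{(i)} \big|$ satisfies $\| r^{(i)} \|_* \leq 2^{-i-5} \| b^{(i)} \|_*$.

For every $n \in \Z^d$,
$$ |\widehat{F_{i+1}}(n)| \geq t_i a_n - r^{(i)}_n . $$
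Indeed, for $n \notin E_i$ we have $|\widehat{g_i}(n)| = r^{(i)}_n$, while for $n \in E_i$ we have $|\widehat{g_i}(n)| \geq 4a_n - r^{(i)}_n$ and $t_i \leq 2$. It follows that $a_n < 2^{i+1} r^{(i)}_n$ on $E_{i+1}$, and so
$$ \| b^{(i+1)} \|_* \leq 2^{i+3} \| r^{(i)} \|_* \leq \tfrac14 \| b^{(i)} \|_* . $$
Therefore $\| g_i \|_{U_K} \lesssim_K 2^{-i} \| a \|_*$, and $F_i$ converges in $U_K$ to some $f$ with $\| f \|_{U_K} \lesssim_K \| a \|_*$. As $\| b^{(i)} \|_* \to 0$, each $n$ with $a_n > 0$ lies in only finitely many of the sets $E_i$. Hence $f$ majorises $a$. This proves the first part of Theorem \ref{weight}, and with it the sufficiency of the condition on $w$.

\subsection{Optimality of the weight}
Suppose that $K$ also satisfies (C) and that $\liminf_{N \to \infty} w(N)/\log N = 0$. Choose large $N_k$ with $w(N_k) \leq 2^{-k} \log N_k$. Let $E_k \subseteq \{ |n| \leq N_k \}$ be the sets given by Theorem \ref{finite}, so that $m_k := \#(E_k) \gtrsim_K \log N_k$. Define $a := \sup_k (k/m_k) \chi_{E_k}$. Then
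$$ \sum_{n \in \Z^d} a_n^2 w(|n|) \leq \sum_k \frac{k^2 w(N_k)}{m_k} \lesssim_K \sum_k k^2 2^{-k} < \infty . $$
If $f$ majorises $a$, then \eqref{sidon} gives $k \leq 4 \| f \|_{U_K}$ for every $k$, so $f \notin U_K$. The proof of Theorem \ref{weight} is complete.

\begin{rmk}\label{signs}
Let $a_n = 1/(j \log j)$ if $n = (2^j, 0, \ldots, 0)$ with $j \geq 2$, and let $a_n = 0$ otherwise. Then $\| a \|_* < \infty$ but $a \notin \ell^1$. By Sidon's theorem, no bounded function satisfies $|\widehat{f}| = a$. So the additional frequencies created by the recursion above cannot be avoided.
\end{rmk}

\section{Variants and remarks in the polyhedral case}\label{remarks}

Case 2 in the proof of Proposition \ref{free} does not use the assumption that $K$ is not polyhedral. Thus, if $K$ has $m \geq 3$ pairwise non-parallel facets, then \eqref{sidon} holds for some set of $m$ frequencies, and
$$ \sup_N \kappa_{K,2}(N) \geq \tfrac14 m^{1/2} . $$
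In particular, the constant in the theorem of \cite{K89} must grow at least like the square root of the number of directions of the sides.

On the positive side, convex polytopes satisfy (L) and (V). Hence the first part of Theorem \ref{weight} applies to them, and in particular to cubical sums, in every dimension. The methods of this paper do not show whether the logarithm can be removed for polyhedral bodies when $d \geq 3$.

\begin{thebibliography}{99}

\bibitem{dLKK} K. de Leeuw, J.-P. Kahane and Y. Katznelson, \emph{Sur les coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{285} (1977), 1001--1003.

\bibitem{Dudley} R. M. Dudley, \emph{Balls in $\mathbb{R}^k$ do not cut all subsets of $k+2$ points}, Adv. in Math. \textbf{31} (1979), 306--308.

\bibitem{Fournier} J. J. F. Fournier, \emph{An interpolation problem for coefficients of $H^\infty$ functions}, Proc. Amer. Math. Soc. \textbf{42} (1974), 402--408.

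\bibitem{Kahane} J.-P. Kahane, \emph{Some random series of functions}, second edition, Cambridge University Press, 1985.

\bibitem{K81} S. V. Kislyakov, \emph{Fourier coefficients of boundary values of functions that are analytic in the disc and bidisc}, Trudy Mat. Inst. Steklov. \textbf{155} (1981), 77--94; English transl., Proc. Steklov Inst. Math. \textbf{155} (1983), 75--91.

\bibitem{K89} S. V. Kislyakov, \emph{On uniformly convergent double Fourier series}, Zap. Nauchn. Sem. LOMI \textbf{178} (1989), 151--162; English transl., J. Soviet Math. \textbf{61} (1992), 2038--2044.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. \textbf{91} (1954), 245--301.

\bibitem{Sauer} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{V} S. A. Vinogradov, \emph{Convergence almost everywhere of Fourier series of functions in $L^2$ and the behavior of the coefficients of uniformly convergent Fourier series}, Dokl. Akad. Nauk SSSR \textbf{230} (1976), 508--511.

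\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric series}, third edition, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
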